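# Fully extended field theories from geometric factorization algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every geometric factorization algebra determines a fully extended functorial field theory on the geometric bordism category of Grady and Pavlov. No local constancy or dualizability is assumed. The result holds in every dimension, for every field stack, and in smooth, holomorphic, or super families. The target is the $(\infty,d)$-category of presentable $d$-categories, and the value on a closed manifold is the value of the factorization algebra. In particular, the quantum observables of the free scalar field form a smooth fully extended Riemannian field theory in every dimension.

**Contents.** 1. Introduction. 2. Higher presentable categories. 3. Open bordisms and factorization algebras. 4. Nullbordisms. 5. Construction of the field theory. 6. Examples of field theories.

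## 1. Introduction

Quantum field theory on Riemannian, complex, or other geometric manifolds has two standard axiomatizations. A functorial field theory, in the sense of Segal [Se] and Stolz–Teichner [ST], assigns values to bordisms and respects gluing. It is *fully extended* if gluing is allowed along corners of every codimension. A factorization algebra, in the sense of Costello–Gwilliam [CG], assigns an object of observables to every open manifold and satisfies descent for Weiss covers.

For topological theories, the two notions are related by factorization homology. Following Lurie [Lu3, Section 4.1], Scheimbauer [Sc] proved that a *locally constant* factorization algebra determines a fully extended topological field theory. The factorization algebras of nontopological theories, starting with the free scalar field, are not locally constant. The purpose of this paper is to remove that hypothesis.

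The appropriate source category was constructed by Grady–Pavlov [GP1]. For a field stack $\mathcal F$, such as Riemannian metrics, their symmetric monoidal $(\infty,d)$-category $\mathsf{Bord}_d^{\mathcal F}$ consists of families of germs of bordisms with $\mathcal F$-fields. Their geometric cobordism hypothesis [GP2] concerns a second category, with isotopies, in which cylinders are invertible. It does not apply to $\mathsf{Bord}_d^{\mathcal F}$, where time evolution may be noninvertible.

Fix a presheaf $V$ of presentably symmetric monoidal $\infty$-categories on the site of parameter spaces. A *geometric factorization algebra* (Definition 3.3.1) sends a $U$-family of $d$-manifolds with $\mathcal F$-fields to an object of $V(U)$. It is covariant for open embeddings, takes disjoint unions to tensor products, and satisfies descent for a class of Weiss covers.

Our target $d\mathsf{Pr}_V$ (Definition 2.2.3) is obtained by passing $d$ times from a symmetric monoidal category to its presentable modules. It does not depend on $\mathcal F$ or on the factorization algebra, and bordisms play no role in its definition.

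**Theorem 1.0.1** (Theorem 5.2.1). Fix $d\ge1$, a fibered geometric site, and a field stack $\mathcal F$. Every geometric factorization algebra $F$ over $\mathcal F$ with values in $V$ determines a fully extended field theory
$$Z_F:\mathsf{Bord}_d^{\mathcal F}\to d\mathsf{Pr}_V,$$
naturally in $F$, $\mathcal F$, and $V$. It has the following properties.

1. For a $U$-family $M$ of closed $d$-manifolds, $Z_F(M)\simeq F(M)$ in $V(U)$.
2. For a $U$-family $Y$ of closed hypersurface germs, the $V(U)$-linear category $Z_F(Y)$ has a distinguished object $\Omega_Y$. For every bordism $B:Y_0\to Y_1$ between such families,
$$\operatorname{Hom}\bigl(\Omega_{Y_1},Z_F(B)\,\Omega_{Y_0}\bigr)\simeq F\bigl(B\setminus(Y_0\cup Y_1)\bigr).$$
Under these equivalences, composition of bordisms induces the factorization products of $F$.

**Theorem 1.0.2** (Example 6.0.3). For every $d\ge1$, the quantum observables of the free scalar field define a smooth fully extended $d$-dimensional Riemannian field theory. Its value on a closed manifold is the Batalin–Vilkovisky complex of that manifold.

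The scope of these results is as follows.

- As with factorization homology, the theory is categorified. A closed $d$-manifold receives an object of $V$, not a number.
- Every bordism of [GP1] is allowed, including those whose cuts overlap. The proof uses neither the cobordism hypothesis nor the locality theorem of Grady–Pavlov [GP3].
- The object $\Omega_Y$ is adjoined freely, like a unit adjoined to an algebra. We therefore do not expect cylinders to be invertible even when $F$ is locally constant, and we do not claim that $Z_F$ is then equivalent to Scheimbauer's theory.
- We verify Definition 3.3.1 for twisted enveloping algebras, which include free theories and Kac–Moody algebras. We do not verify it for the interacting theories of [CG].

### 1.1. Previous work

The closest earlier results are Scheimbauer's theorem, which is extended but topological, and two constructions that are geometric but not extended. Dwyer, Stolz, and Teichner proposed, in unpublished work, that geometric factorization algebras give twisted field theories. Johnson-Freyd [JF, Section 8] describes such a construction, with categories assigned to hypersurfaces. The first stage of our induction is a variant of this idea. We understand that the extended problem was also taken up in thesis work of Peña with Pavlov, which we have not been able to consult.

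Presentable $d$-categories were introduced by Stefanich [St], and we use the version of Aoki [Ao]. Generating a category by nullbordisms is familiar from skein theory; compare Morrison–Walker [MW]. Resolving a manifold by complements of parallel hypersurfaces is the usual mechanism behind excision; compare Ayala–Francis [AF]. The levelwise computation of a bar construction in Proposition 4.2.2 is in the spirit of Barkan–Steinebrunner [BS].

### 1.2. An overview of the construction

We extend the theory one codimension at a time. The induction is possible because the theory is defined on *noncompact* bordisms throughout.

Suppose it has been defined on open bordisms of codimension $k$. To an open germ $Y$ of codimension $k+1$ we assign the presentable category generated by open nullbordisms of open subsets of $Y$. We impose descent, and we replace components that have no boundary by their known values. Bordisms act by gluing.

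The main point is that descent lets us cut any nullbordism along a wall. This shows that the category is multiplicative in $Y$ and depends only on the germ. It also shows that the category satisfies descent in $Y$, so the step can be repeated.

### Prerequisites

We use the language of Lurie [Lu1, Lu2]. "Category" means $\infty$-category, and simplicial presheaves are regarded as presheaves of spaces. We write $\mathcal P(\mathcal C)$ for presheaves on $\mathcal C$ and $y$ for the Yoneda embedding. Two elementary facts are used repeatedly.

- **(P1)** A nonempty poset with binary meets is weakly contractible.
- **(P2)** A cocone of categories is a colimit if $\operatorname{Map}([r],-)$ takes it to a colimit for every $r\geq0$.

### Table of notation

| Notation | Definition | Description |
|---|---|---|
| $W_k[\mathbf m]$, $R_k$ | 2.1.3 | Iterated module categories |
| $d\mathsf{Pr}_V$ | 2.2.3 | The target $(\infty,d)$-category |
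| $N_p$, $\mathcal K$ | 3.1.1 | Total space of a family; families with fields |
| $\mathcal E_k[\mathbf m](p)$ | 3.1.3 | Open bordisms of depth $k$ |
| $\mathcal R_f$ | 3.2.1 | The wall sieve of a function $f$ |
| $\mathcal A_k[\mathbf m](p)$ | 3.2.3 | Sheaves on open bordisms |
| $\mathsf{Null}(Y)$ | 4.1.1 | Nullbordisms over $Y$ |

## 2. Higher presentable categories

In this section, we construct the target as a presheaf of complete $d$-fold Segal spaces.

### 2.1. Presheaves of module categories

**Notation 2.1.1.** Let $\mathcal S$ be a small category, later the site of parameter spaces. Fix a regular cardinal $\kappa$ larger than the continuum and than the number of morphisms of $\mathcal S$.

Denote by $\mathsf{Pr}^\kappa$ the category of $\kappa$-compactly generated categories and functors that preserve colimits and $\kappa$-compact objects. Write $\mathcal C^\kappa$ for the $\kappa$-compact objects of $\mathcal C$ and $\mathcal C^{\simeq}$ for the maximal subgroupoid.

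A *coefficient presheaf* is a functor $V:\mathcal S^{\rm op}\to\operatorname{CAlg}(\mathsf{Pr}^\kappa)$. Any presheaf of presentably symmetric monoidal categories is of this form for a suitable $\kappa$, which can also be chosen to make a given set of objects $\kappa$-compact.

**Proposition 2.1.2.** The following hold.

1. (Aoki [Ao, Section 2.1].) The category $\mathsf{Pr}^\kappa$ is an object of $\operatorname{CAlg}(\mathsf{Pr}^\kappa)$, and the functor $\mathcal C\mapsto\mathcal C^\kappa$ preserves $\kappa$-filtered colimits. If $R\in\operatorname{CAlg}(\mathsf{Pr}^\kappa)$ and $A\in\operatorname{CAlg}(R)$, then $\operatorname{Mod}_A(R)\in\operatorname{CAlg}(\mathsf{Pr}^\kappa)$.
2. (Lurie [Lu2, Section 4.8.4].) For such $R$ and $A$ and a presentable $R$-module $H$, we have $H\otimes_R\operatorname{Mod}_A(R)\simeq\operatorname{Mod}_A(H)$. Moreover, $\operatorname{Mod}_A(R)$ is self-dual as an $R$-module in $\mathsf{Pr}^L$, with coevaluation the bimodule $A$ and evaluation $\otimes_A$.

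We also use three standard facts.

- Colimits and tensor products in $\mathsf{Pr}^\kappa$ are computed in $\mathsf{Pr}^L$.
- A diagram on a $\kappa$-small category is $\kappa$-compact if and only if its values are.
- A module over a $\kappa$-compact algebra is $\kappa$-compact if its underlying object is. This follows from the bar resolution.

**Definition 2.1.3.** For $U\in\mathcal S$, let $\mathbf P(U)=\operatorname{Fun}((\mathcal S/U)^{\rm op},\mathsf{Pr}^\kappa)$, with the pointwise tensor product. A coefficient presheaf $R$ restricts to a commutative algebra $R|_U$ in $\mathbf P(U)$. We define a new coefficient presheaf by
$$\mathbf{Mod}(R)(U)=\operatorname{Mod}_{R|_U}(\mathbf P(U)).$$
It is functorial in $R$ by extension of scalars.

Fix a coefficient presheaf $V$. For $\mathbf m\in\Delta^{k}$, define coefficient presheaves $W_k[\mathbf m]$, contravariant in $\mathbf m$, by
$$W_0=V,\qquad W_{k+1}[n,\mathbf m]=\operatorname{Fun}\bigl([n],\mathbf{Mod}(W_k[\mathbf m])\bigr).$$
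Set $R_k=W_k[\mathbf 0]$, so that $R_{k+1}=\mathbf{Mod}(R_k)$. For fixed $U$, the degeneracy makes $A_k[\mathbf m]:=W_k[\mathbf m]|_U$ a commutative algebra in $R_{k+1}(U)$, and
$$W_{k+1}[n,\mathbf m](U)=\operatorname{Fun}\bigl([n],\operatorname{Mod}_{A_k[\mathbf m]}(R_{k+1}(U))\bigr).\tag{2.1.4}$$

If $\mathcal S$ is a point, then $R_k$ is the $V$-linear version of Aoki's category of $\kappa$-compactly generated $k$-categories.

**Proposition 2.1.5.** The object $A_k[\mathbf m]$ is dualizable in $R_{k+1}(U)$.

*Proof.* For $k=0$ it is the unit. For $k>0$, write $\mathbf m=(n,\mathbf m')$, $R=R_k(U)$, and $A=A_{k-1}[\mathbf m']$. By induction $A$ is dualizable in $R$, hence $\kappa$-compact.

The evaluation and coevaluation in Proposition 2.1.2(2) therefore preserve $\kappa$-compact objects. Thus $\operatorname{Mod}_A(R)$ is dualizable in $\operatorname{Mod}_R(\mathsf{Pr}^\kappa)$. So is $\operatorname{Fun}([n],\operatorname{Mod}_A(R))$, which is its tensor product with the dualizable category $\mathcal P([n]^{\rm op})$.

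By (2.1.4) and Proposition 2.1.2(2), $A_k[\mathbf m]$ is the image of this module under the symmetric monoidal functor
$$\operatorname{Mod}_R(\mathsf{Pr}^\kappa)\to R_{k+1}(U),\qquad H\mapsto\bigl(U'\mapsto H\otimes_RR_k(U')\bigr).\qquad\square$$

### 2.2. The globular part

A presheaf $X$ on $\Delta^k$ is *globular* if, whenever $m_i=0$, it is constant in the variables after $m_i$. The following construction is standard; compare Haugseng [Ha].

**Definition 2.2.1.** For $k=0$, set $GX=X$. For $k>0$, set
$$G_1X[n,\mathbf m]=X[n,\mathbf m]\times_{X[0,\mathbf m]^{n+1}}X[0,\mathbf 0]^{n+1},\qquad GX[n,-]=G\bigl(G_1X[n,-]\bigr).$$

The functor $G$ preserves limits, fixes constant presheaves, and takes globular values. It is right adjoint to the inclusion of globular presheaves. Indeed, if $X'[0,-]$ is constant, then a map $X'[0,-]\to X[0,-]$ is the same as a map $X'[0,\mathbf 0]\to X[0,\mathbf 0]$. Hence $\operatorname{Map}(X',G_1X)\simeq\operatorname{Map}(X',X)$, and we conclude by induction.

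**Proposition 2.2.2.** For $H\in\operatorname{Mod}_{R_k(U)}(\mathsf{Pr}^\kappa)$, set
$$X_k(H)[\mathbf m]=\bigl(H\otimes_{R_k(U)}W_k[\mathbf m](U)\bigr)^{\kappa,\simeq}.$$
Then $GX_k(H)$ is a complete $k$-fold Segal space. For $k>0$, its space of objects is $H^{\kappa,\simeq}$. Its mapping object from $a$ to $b$ is $GX_{k-1}(H'(U))$, where $H'=\operatorname{Hom}_H(a,b)\in R_k(U)$.

*Proof.* The case $k=0$ is trivial. Let $k>0$ and abbreviate $A[\mathbf m]=A_{k-1}[\mathbf m]$. By (2.1.4) and Proposition 2.1.2(2), $X_k(H)[-,\mathbf m]$ is the nerve of $\operatorname{Mod}_{A[\mathbf m]}(H)^\kappa$.

Hence $G_1X_k(H)$ satisfies the Segal condition in the first variable and has constant space of objects $H^{\kappa,\simeq}$. The fiber of $G_1X_k(H)[1,\mathbf m]$ over $(a,b)$ is the space of maps between the free modules on $a$ and $b$. Naturally in $\mathbf m$, this is
$$\operatorname{Map}_H(a,A[\mathbf m]\otimes b)\simeq\operatorname{Map}_{R_k(U)}(\mathbf 1,H'\otimes A[\mathbf m])\simeq X_{k-1}(H'(U))[\mathbf m].$$
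The object $H'$ exists by the adjoint functor theorem. The first equivalence uses Proposition 2.1.5. The second holds because the unit of $R_k(U)$ corepresents the space of $\kappa$-compact objects of the value at $\mathrm{id}_U$.

Since $G$ preserves limits and constants, $GX_k(H)$ is Segal in the first variable and has the stated mapping objects. These are complete Segal spaces by induction. Finally, $GX_k(H)[-,\mathbf 0]$ is the nerve of $H^\kappa$, which is complete. $\square$

**Definition 2.2.3.** Set $k\mathsf{Pr}_V(U)=GX_k(R_k(U))$, the globular part of $\mathbf m\mapsto W_k[\mathbf m](U)^{\kappa,\simeq}$. Since $G$ preserves products, the tensor product of $W_k[\mathbf m](U)$ makes it a special $\Gamma$-object. Thus $k\mathsf{Pr}_V$ is a geometric symmetric monoidal $(\infty,k)$-category in the sense of [GP1, Section 3.1].

**Remark 2.2.4.** By Proposition 2.2.2, the endomorphisms of the unit in $(k+1)\mathsf{Pr}_V$ form $k\mathsf{Pr}_V$. An object $w\in W_k[\mathbf m](U)$ corresponds to the endomorphism $w\otimes-$ of the unit module. In particular, the $d$-fold endomorphism object of the unit in $d\mathsf{Pr}_V(U)$ is $V(U)^{\kappa,\simeq}$.

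The Segal, completeness, and globularity conditions are finite limit conditions, so sheafification preserves them. Hence the fibrant replacement of $d\mathsf{Pr}_V$ in the model structure of [GP1] is just its sheafification in $U$.

## 3. Open bordisms and factorization algebras

In this section, we define noncompact bordisms of each codimension, and the descent condition that theories on them must satisfy.

### 3.1. Germs of cut grids

**Notation 3.1.1.** Fix a fibered geometric site over $\mathcal S$ [GP1, Section 4.2]. The main example consists of submersions with $d$-dimensional fibers over cartesian spaces.

For an object $p$ over $U$, let $N_p$ be the total space of its underlying smooth submersion. A morphism $g:U'\to U$ has a base change $g^*p$, whose total space is the corresponding fiber product. A morphism over $\mathrm{id}_U$ induces an open embedding of total spaces.

Fix a field stack $\mathcal F$, that is, a presheaf of spaces on this site. Let $\mathcal K_U$ be the category of pairs $(p,\sigma)$ with $p$ over $U$ and $\sigma\in\mathcal F(p)$, with morphisms over $\mathrm{id}_U$. Let $\mathcal K\to\mathcal S^{\rm op}$ be the cocartesian fibration classified by $U\mapsto\mathcal K_U$. A morphism of $\mathcal K$ is thus a base change followed by an open embedding. We suppress $\sigma$ from the notation.

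**Definition 3.1.2.** Let $M\subset N_p$ be open. A *cut* of $M$ is a partition $(C_<,C_=,C_>)$ that is locally given by the sign of a smooth function, fiberwise regular along its zero set. We write $C\le C'$ if $C_<\subset C'_<$. This implies $C_\le\subset C'_\le$. The trivial cuts $C^-$ and $C^+$ are defined by $C^-_>=M$ and $C^+_<=M$.

A *local grid* of type $\mathbf m\in\Delta^k$ consists of $k$ chains of cuts $C^i_0\le\dots\le C^i_{m_i}$. Its *core* is
$$\bigcap_{i=1}^k(C^i_0)_\ge\cap(C^i_{m_i})_\le.$$
A chain is *degenerate at $x$* if all its cuts agree near $x$. The grid is *globular* if, whenever a point $x$ of the core lies on a cut of the $i$th chain, all later chains are degenerate at $x$.

Every globular cut grid of [GP1, Section 5.2] is a globular local grid with $k=d$. We will not need transversality.

**Definition 3.1.3.** Let $\mathfrak G_k[\mathbf m](p)$ be the set of pairs consisting of a point $x\in N_p$ and a germ at $x$ of a globular local grid whose core contains $x$. Topologize it by declaring the cores of globular local grids to be open subspaces. A point is *thin* if all $k$ chains are degenerate there, and *thick* otherwise. The thin points form the open subspace $\mathfrak G_k[\mathbf 0](p)$.

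The category $\mathcal E_k[\mathbf m](p)$ of *open bordisms of depth $k$* is defined as follows.

- Objects are second countable Hausdorff spaces $E$ with a local homeomorphism to $\mathfrak G_k[\mathbf m](p)$. Such spaces are locally compact and metrizable.
- Morphisms are open embeddings over $\mathfrak G_k[\mathbf m](p)$ whose image contains all thick points.
- The symmetric monoidal structure is disjoint union.

For example, $\mathcal E_0(p)$ is the category of manifolds étale over $N_p$ and open embeddings over $N_p$.

These categories form a functor on $\mathcal K\times(\Delta^k)^{\rm op}$. A simplicial operator deletes or repeats cuts, and passes to the closed subspace of points that lie in the new core. A base change acts by pullback, and an open embedding acts by composition. Each operation takes thin points to thin points, so it takes morphisms to morphisms. The functor is globular in $\mathbf m$ by Definition 3.1.2.

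**Notation 3.1.4.** For $O\in\mathcal E_{k+1}[n,\mathbf m](p)$ and $i\le j$ in $[n]$, let $v_jO$ and $O_{ij}$ be the corresponding vertex and edge in the first direction. They are closed subspaces of $O$. For $A\in\mathcal E_k[\mathbf m](p)$, let $A^+\in\mathcal E_{k+1}[1,\mathbf m](p)$ be obtained by prefixing the chain $C^-\le C^+$.

### 3.2. Walls

**Definition 3.2.1.** A *wall function* on an open bordism $E$ is a continuous map $f:E\to[0,1]$ that sends thick points to $\{0,1\}$. Its *wall sieve* $\mathcal R_f$ consists of the subobjects $E'\subset E$ for which $f(E')$ is not dense in $[0,1]$. It is generated by the subobjects $E\setminus f^{-1}(J)$, where $J\subset(0,1)$ is a closed interval of positive length.

The pullback of $\mathcal R_f$ to a subobject $E'$ is $\mathcal R_{f|E'}$. Hence localizing presheaves at the wall sieves gives the category of sheaves for the topology they generate.

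**Definition 3.2.2.** Let $\mathsf{Site}$ be the following $(2,1)$-category. An object is an ordinary category $\mathcal C$, essentially $\kappa$-small, with a $\kappa$-small set of sieves. We write $\operatorname{Shv}(\mathcal C)$ for the localization of $\mathcal P(\mathcal C)$ at these sieves. A morphism is a functor $\varphi$ whose left Kan extension $\varphi_!$ descends to the localizations. The tensor product is the product category, with the sieves coming from either factor.

The functor $\operatorname{Shv}:\mathsf{Site}\to\mathsf{Pr}^\kappa$ is symmetric monoidal. Its values are $\kappa$-compact, because they have $\kappa$-small presentations.

All morphisms in our sites are monomorphisms. Suppose $\varphi$ preserves intersections of subobjects. Then $\varphi_!$ takes a sieve $\mathcal R$ on $E$ to the sieve on $\varphi E$ generated by the $\varphi E'$ with $E'\in\mathcal R$. Indeed, $\varphi_!\mathcal R$ is the colimit of the subobjects $y(\varphi E')$ of $y(\varphi E)$. The $E'$ for which this subobject contains a given element are closed under intersection, so (P1) applies.

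**Definition 3.2.3.** Equip $\mathcal E_k[\mathbf m](p)$ with its wall sieves. It has at most continuum many isomorphism classes, morphisms, and wall sieves, so it is an object of $\mathsf{Site}$.

By the preceding paragraph, simplicial operators, morphisms of $\mathcal K$, and disjoint union with a fixed object take wall sieves to wall sieves. In the first two cases we pull back $f$, and in the last we extend it by zero. We therefore obtain a functor
$$\mathcal A_k[\mathbf m](p)=\operatorname{Shv}(\mathcal E_k[\mathbf m](p))\in\operatorname{CAlg}(\mathsf{Pr}^\kappa)$$
on $\mathcal K\times(\Delta^k)^{\rm op}$.

### 3.3. Factorization algebras

**Definition 3.3.1.** A *theory of depth $k$* over $\mathcal F$ with values in $V$ is a family of symmetric monoidal functors
$$F:\mathcal E_k[\mathbf m](p)\to W_k[\mathbf m](U)^\kappa,$$
natural on $\mathcal K\times(\Delta^k)^{\rm op}$, such that for every wall function $f$ on an object $E$ the map
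$$\operatorname*{colim}_{E'\in\mathcal R_f}F(E')\to F(E)$$
is an equivalence. A *geometric factorization algebra* is a theory of depth $0$.

By the universal properties of Day convolution and localization, a theory of depth $k$ is the same as a natural map $\mathcal A_k[\mathbf m](p)\to W_k[\mathbf m](U)$ in $\operatorname{CAlg}(\mathsf{Pr}^\kappa)$.

**Remark 3.3.2.** Without families, a geometric factorization algebra is usually defined as a symmetric monoidal functor on the category of $\mathcal F$-manifolds and open embeddings that satisfies descent for Weiss covers. Here $\mathcal F$ is a sheaf, and a Weiss cover is one in which every finite subset lies in some member. Compare Johnson-Freyd [JF, Section 8].

Every such functor satisfies Definition 3.3.1. We evaluate it on $E\to N_p$ with the pulled-back field, and observe that every wall sieve is a Weiss cover.

## 4. Nullbordisms

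In this section, we establish the geometric facts needed for the induction. Fix $k<d$ and $\mathbf m\in\Delta^k$. In a grid of type $(n,\mathbf m)$, we call the first chain *outer* and the other $k$ chains *inner*.

### 4.1. Gluing

**Definition 4.1.1.** Let $Y\in\mathcal E_{k+1}[0,\mathbf m](p)$. A *nullbordism over $Y$* is an object $E\in\mathcal E_{k+1}[1,\mathbf m](p)$ with $v_0E=\emptyset$, together with a morphism
$$e:\partial E:=v_1E\to Y.$$
Let $\Sigma_E\subset E$ be the closed set of points at which some inner chain is nondegenerate. By globularity, $\Sigma_E\cap\partial E=\emptyset$.

The category $\mathsf{Null}(Y)$ has nullbordisms over $Y$ as objects. A morphism $E_1\to E_2$ is an open embedding that preserves germs of grids, commutes with the maps to $Y$, and has image containing $\Sigma_{E_2}$. We make it a site as in Definition 3.2.1, using functions that send $\Sigma_E$ to $\{0,1\}$.

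Every point of $Y$ is thin, so $e$ can be any open embedding that preserves germs. The assignment $A\mapsto A^+$ identifies the site $\mathcal E_k[\mathbf m](p)$ with $\mathsf{Null}(\emptyset)$.

**Definition 4.1.2.** Let $O\in\mathcal E_{k+1}[n,\mathbf m](p)$, let $i\le j$, and let $(E,e)\in\mathsf{Null}(v_iO)$. Set
$$O^e=O_{ij}\setminus\bigl(v_iO\setminus e(\partial E)\bigr),\qquad \gamma_{ij}E=E\cup_{\partial E}O^e.$$
On $E\setminus\partial E$ we keep the given germs. On $O^e$ we keep the inner chains and replace the outer chain $C_i\le C_j$ by $C^-\le C_j$.

**Proposition 4.1.3.** Gluing defines morphisms of sites $\gamma_{ij}:\mathsf{Null}(v_iO)\to\mathsf{Null}(v_jO)$. Together with disjoint union, these form a lax symmetric monoidal functor
$$\mathcal E_{k+1}[n,\mathbf m](p)\to\operatorname{Fun}([n],\mathsf{Site}),\qquad O\mapsto\bigl(\mathsf{Null}(v_0O)\to\dots\to\mathsf{Null}(v_nO)\bigr).$$
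This functor commutes with simplicial operators in $n$. Simplicial operators in $\mathbf m$ and morphisms of $\mathcal K$ induce morphisms between the sites of nullbordisms, coherently compatible with all of this structure.

*Proof.* We first check that $\gamma_{ij}E$ is a nullbordism. It is a pushout of closed embeddings, so it is second countable and Hausdorff. Away from $\partial E$, it is locally isomorphic to $E$ or to $O_{ij}$.

Near a point of $\partial E$, let $S$ be the core of the inner chains. The two pieces are then $S\cap(C_i)_\le$ and $S\cap(C_i)_\ge\cap(C_j)_\le$. They form a closed cover of $S\cap(C_j)_\le$ and meet in $S\cap(C_i)_=$. Thus $\gamma_{ij}E$ is étale over the space of germs. Its boundary is the open subset $O^e\cap v_jO$ of $v_jO$.

For a subobject $E'\subset E$, we have
$$\gamma_{ij}E'=\gamma_{ij}E\setminus(E\setminus E').$$
Hence $\gamma_{ij}$ is a functor that preserves intersections.

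Let $f$ be a wall function on $E$. The set $\Sigma_{\gamma_{ij}E}\setminus E$ is closed, because $\partial E$ misses $\Sigma_{\gamma_{ij}E}$. Extend $f$ by zero on this set, and then to a wall function $\tilde f$ on $\gamma_{ij}E$ by the Tietze theorem. The sieve generated by $\gamma_{ij}(\mathcal R_f)$ contains $\mathcal R_{\tilde f}$, so it is a covering sieve. Thus $\gamma_{ij}$ is a morphism of sites.

For $i\le j\le l$, the space $O_{il}$ is the union of the closed subspaces $O_{ij}$ and $O_{jl}$, which meet in $v_jO$. Removing $v_iO\setminus e(\partial E)$ from all of them gives $\gamma_{jl}\gamma_{ij}\cong\gamma_{il}$.

Next, let $O\to O'$ be a morphism. A point of $O'\setminus O$ is thin, so it lies in $v_iO'$. It does not lie in $e(\partial E)$. Therefore $O^e=(O')^e$, and gluing is natural in $O$.

Disjoint unions, pullbacks, and passage to a smaller core all commute with gluing. They take wall sieves to wall sieves, as in Definition 3.2.3. Every comparison isomorphism used here is the identity on the pieces being glued, and these pieces cover the result. Hence all coherence diagrams commute. $\square$

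### 4.2. Splitting and descent

**Proposition 4.2.1.** Let $\mathcal D\subset\mathcal C=\mathsf{Null}(Y)$ be a full subcategory closed under subobjects, with the induced wall sieves. If every object of $\mathcal C$ has a wall sieve contained in $\mathcal D$, then $\operatorname{Shv}(\mathcal D)\simeq\operatorname{Shv}(\mathcal C)$.

*Proof.* Let $u$ be the subterminal presheaf supported on $\mathcal D$. The right Kan extension of a presheaf $Q$ on $\mathcal D$ has value $\operatorname{Map}(y(E)\times u,Q)$ at $E$. By assumption $y(E)\times u$ is a covering sieve. So every sheaf on $\mathcal C$ is the right Kan extension of its restriction.

Conversely, for a wall sieve $\mathcal R$ on $E$, the map $\mathcal R\times u\to y(E)\times u$ is a colimit of wall sieves on objects of $\mathcal D$. So the right Kan extension of a sheaf is a sheaf. $\square$

The following proposition is the key step.

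**Proposition 4.2.2.** The following canonical functors are equivalences.

1. For $Y,Y'\in\mathcal E_{k+1}[0,\mathbf m](p)$, the functor
$$\operatorname{Shv}(\mathsf{Null}(Y))\otimes_{\mathcal A_k[\mathbf m](p)}\operatorname{Shv}(\mathsf{Null}(Y'))\to\operatorname{Shv}(\mathsf{Null}(Y\sqcup Y')).$$
2. For an arrow $(p_0,\mathbf m_0)\to(p,\mathbf m)$ in $\mathcal K_U\times(\Delta^k)^{\rm op}$ and an object $Y_0\in\mathcal E_{k+1}[0,\mathbf m_0](p_0)$ with image $Y$, the functor
$$\operatorname{Shv}(\mathsf{Null}(Y_0))\otimes_{\mathcal A_k[\mathbf m_0](p_0)}\mathcal A_k[\mathbf m](p)\to\operatorname{Shv}(\mathsf{Null}(Y)).$$

*Proof.* In part 2, globularity shows that $Y_0$ comes from $(p_0,\mathbf 0)$. By two-out-of-three, we may assume $\mathbf m_0=\mathbf 0$.

Both functors then have the form
$$\operatorname{Shv}(\mathcal M)\otimes_{\operatorname{Shv}(\mathcal B)}\operatorname{Shv}(\mathcal N)\to\operatorname{Shv}(\mathcal C),$$
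where all structure is given by disjoint union. For $E\in\mathcal C$, define disjoint closed subsets $K_0,K_1\subset E$ as follows.

- In part 1, $K_0$ and $K_1$ are the parts of $\partial E$ over $Y$ and $Y'$.
- In part 2, $K_0=\partial E$, and $K_1$ is the union of $\Sigma_E$ and the set of points not lying over $N_{p_0}$.

A *splitting* of $E$ is an open and closed subset that contains $K_0$ and misses $K_1$. Splittings restrict to subobjects. Let $\mathcal C^s\subset\mathcal C$ be the full subcategory of objects that admit a splitting.

*Step 1: the bar construction.* We claim that $\mathcal M\otimes_{\mathcal B}\mathcal N\simeq\mathcal C^s$ in the category of categories.

Consider the fiber of
$$\operatorname{Map}([r],\mathcal M\times\mathcal B^q\times\mathcal N)\to\operatorname{Map}([r],\mathcal C)$$
over a chain $E^0\to\dots\to E^r$. A point of the fiber is a compatible family of decompositions of the $E^i$ into $q+2$ open pieces of the prescribed types. It is determined by the decomposition of $E^r$. That decomposition is the same as a weakly increasing sequence of $q+1$ splittings of $E^r$.

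As $q$ varies, the fibers therefore form the nerve of the poset of splittings of $E^r$. This poset is closed under intersection. By (P1), its nerve is contractible if $E^r\in\mathcal C^s$, and it is empty otherwise. The claim follows from (P2).

*Step 2: the relations.* The functor $\mathcal P$ is symmetric monoidal and preserves colimits. By Step 1, the relative tensor product of the sheaf categories is a localization of $\mathcal P(\mathcal C^s)$. The inverted morphisms are generated by the sieves
$$\mathcal R_{f_0\sqcup0}\quad\text{and}\quad\mathcal R_{0\sqcup f_1}\quad\text{on }E_0\sqcup E_1,$$
where $f_0$ and $f_1$ are wall functions on $E_0\in\mathcal M$ and $E_1\in\mathcal N$. This class of sieves is stable under pullback, so the localization is the category of sheaves for the topology $\tau$ that it generates.

We claim that every wall sieve $\mathcal R_{f_0\sqcup f_1}$ is $\tau$-covering. Let $E'\in\mathcal R_{f_0\sqcup0}$. Then $f_0(E'\cap E_0)$ misses a closed interval $J\subset(0,1)$ of positive length. Let $c:[0,1]\to[0,1]$ be the monotone surjection that maps $J$ affinely onto $[0,1]$.

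If $E''\subset E'$ belongs to $\mathcal R_{0\sqcup cf_1}$, then $f_1(E''\cap E_1)$ is not dense in $J$. Hence $E''\in\mathcal R_{f_0\sqcup f_1}$. So $\mathcal R_{f_0\sqcup f_1}$ becomes $\tau$-covering on every member of the $\tau$-covering sieve $\mathcal R_{f_0\sqcup0}$, which proves the claim. The relative tensor product is therefore $\operatorname{Shv}(\mathcal C^s)$.

*Step 3: every object splits locally.* Let $E\in\mathcal C$. By Urysohn's lemma, there is a continuous $f:E\to[0,1]$ with $f=0$ on $K_0$ and $f=1$ on $K_1\cup\Sigma_E$. It is a wall function.

For $E'\in\mathcal R_f$, choose $t\in(0,1)\setminus f(E')$. Then $E'\cap\{f<t\}$ is a splitting of $E'$. Thus $\mathcal R_f\subset\mathcal C^s$, and Proposition 4.2.1 completes the proof. $\square$

**Proposition 4.2.3.** Let $f$ be a wall function on $O\in\mathcal E_{k+1}[n,\mathbf m](p)$. Fix $j\in[n]$ and $g:U'\to U$, and write $Y(O')=v_jg^*O'$ for $O'\subset O$. Then
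$$\operatorname*{colim}_{O'\in\mathcal R_f}\operatorname{Shv}(\mathsf{Null}(Y(O')))\simeq\operatorname{Shv}(\mathsf{Null}(Y(O))).$$

*Proof.* Each $\mathsf{Null}(Y(O'))$ is a full subcategory of $\mathsf{Null}(Y(O))$ closed under subobjects. Let $\mathcal D$ be their union.

For a chain in $\mathcal D$, the $O'\in\mathcal R_f$ whose subcategory contains the chain form a nonempty poset with meets. By (P1) and (P2), $\mathcal D$ is the colimit of these subcategories. Hence the left side is $\operatorname{Shv}(\mathcal D)$.

Given $E\in\mathsf{Null}(Y(O))$, pull $f$ back to $\partial E$. Extend it by zero on $\Sigma_E$, and then to a wall function $\tilde f$ on $E$ by the Tietze theorem. If $\tilde f(E')$ misses an interval $J$, then $\partial E'$ maps to $Y(O\setminus f^{-1}(J))$. Thus $\mathcal R_{\tilde f}\subset\mathcal D$, and Proposition 4.2.1 applies. $\square$

## 5. Construction of the field theory

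In this section, we carry out the induction and prove Theorem 1.0.1.

### 5.1. Extension by one codimension

**Theorem 5.1.1.** Let $k<d$. Every theory $F$ of depth $k$ determines a theory $F'$ of depth $k+1$, naturally in $F$, $\mathcal F$, and $V$.

For $O\in\mathcal E_{k+1}[n,\mathbf m](p)$, the value of $F'(O)$ at $j\in[n]$ and $g:U'\to U$ is
$$\operatorname{Shv}(\mathsf{Null}(v_jg^*O))\otimes_{\mathcal A_k[\mathbf m](g^*p)}W_k[\mathbf m](U'),\tag{5.1.2}$$
and the functors in the direction of $[n]$ are induced by gluing. For $A\in\mathcal E_k[\mathbf m](p)$, the value $F'(A^+)$ is the endomorphism $F(A)\otimes-$ of the unit module.

*Proof.* We first work with universal coefficients. Let $\mathcal I=\mathcal K\times(\Delta^{k+1})^{\rm op}$, and let $\iota=(p,n,\mathbf m)\in\mathcal I$ with $p$ over $U$. Apply Proposition 4.1.3 to all base changes of $p$, and compose with $\operatorname{Shv}$. This gives a lax symmetric monoidal functor
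$$\mathcal E_{k+1}[n,\mathbf m](p)\to\operatorname{Fun}([n],\mathbf P(U)),\qquad O\mapsto\bigl((j,g)\mapsto\operatorname{Shv}(\mathsf{Null}(v_jg^*O))\bigr).$$
It sends the unit $\emptyset$ to the constant diagram on the commutative algebra
$$\mathbf A_\iota=\bigl(g\mapsto\mathcal A_k[\mathbf m](g^*p)\bigr).$$
It therefore lifts canonically to a lax symmetric monoidal functor
$$\Phi_\iota:\mathcal E_{k+1}[n,\mathbf m](p)\to\operatorname{Fun}\bigl([n],\operatorname{Mod}_{\mathbf A_\iota}(\mathbf P(U))\bigr).$$

Both sides are functors of $\iota$. On the right, arrows of $\mathcal I$ act by restriction and extension of scalars. The compatibilities of Proposition 4.1.3 assemble the $\Phi_\iota$ into a functor $\Phi$ between the associated cocartesian fibrations over $\mathcal I\times\mathsf{Fin}_*$.

We claim that $\Phi$ preserves cocartesian edges. This can be checked at each $(j,g)$, on the following generating classes of arrows.

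- For the tensor product, it is Proposition 4.2.2(1). For the unit, it holds by construction.
- For open embeddings and simplicial operators in $\mathbf m$, it is Proposition 4.2.2(2).
- For base changes and simplicial operators in $n$, it holds by construction.

Thus $\Phi$ is a natural family of symmetric monoidal functors. Its values are $\kappa$-compact, by Definition 3.2.2 and the facts listed after Proposition 2.1.2. It satisfies descent for wall sieves by Proposition 4.2.3, since colimits of diagrams of modules are computed pointwise on underlying categories.

The theory $F$ gives maps of commutative algebras $\mathbf A_\iota\to W_k[\mathbf m]|_U$, natural in $\iota$. Define $F'$ by extending scalars along these maps. Extension of scalars is symmetric monoidal and preserves colimits and $\kappa$-compact objects. Hence $F'$ is a theory of depth $k+1$, given by (5.1.2). Since $\Phi$ does not involve $F$ or $V$, and does not depend on the fields, the construction is natural as claimed.

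Finally, both vertices of $A^+$ are empty. Gluing $A^+$ is the endofunctor $-\sqcup A$ of $\mathsf{Null}(\emptyset)=\mathcal E_k[\mathbf m](p)$. After extension of scalars, it becomes $F(A)\otimes-$. $\square$

### 5.2. Proof of the main theorem

**Theorem 5.2.1.** Every geometric factorization algebra $F$ determines a map $Z_F:\mathsf{Bord}_d^{\mathcal F}\to d\mathsf{Pr}_V$ with the properties stated in Theorem 1.0.1.

*Proof.* Set $F_0=F$ and $F_{k+1}=F_k'$. Restricting $F_d$ to maximal subgroupoids gives symmetric monoidal maps
$$\mathcal E_d[\mathbf m](p)^\simeq\to W_d[\mathbf m](U)^{\kappa,\simeq},$$
natural on $\mathcal K\times(\Delta^d)^{\rm op}$. The source is globular. By Definition 2.2.1, these maps lift uniquely to $d\mathsf{Pr}_V(U)$.

Regard both sides as $\Gamma$-objects. Left Kan extension along the cocartesian fibration $\mathcal K\to\mathcal S^{\rm op}$ is computed fiberwise, so we obtain maps
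$$\operatorname*{colim}_{p\in\mathcal K_U}\mathcal E_d[\mathbf m](p)^\simeq\langle\ell\rangle\to d\mathsf{Pr}_V(U,\langle\ell\rangle,\mathbf m),\tag{5.2.2}$$
natural in $U$, $\langle\ell\rangle$, and $\mathbf m$.

By [GP1, Section 5.3], $\mathsf{Bord}_d^{\mathcal F}(U,\langle\ell\rangle,\mathbf m)$ is the classifying space of the following category. An object is a pair $(p,\sigma)\in\mathcal K_U$ together with a compact globular monoidal cut grid on $p$. A morphism is an open embedding that respects the grids and fields and whose image contains the core.

The monoidal structure of the grid partitions the core into $\ell$ open pieces. Each piece is an object of $\mathcal E_d[\mathbf m](p)$. A morphism identifies these pieces together with their germs of grids. Taking cores therefore defines a map from $\mathsf{Bord}_d^{\mathcal F}(U,\langle\ell\rangle,\mathbf m)$ to the source of (5.2.2).

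This map commutes with base change, with simplicial operators, and with merging or discarding pieces. Let $Z_F$ be its composite with (5.2.2). All steps are natural in $F$, $\mathcal F$, and $V$.

*Property 1.* A family $M$ of closed manifolds is the bordism all of whose chains are $C^-\le C^+$. Its core is $M^{+\cdots+}$. Applying the last assertion of Theorem 5.1.1 and Remark 2.2.4 $d$ times gives $Z_F(M)\simeq F(M)$.

*Property 2.* Closed hypersurfaces and the bordisms between them are those whose first $d-1$ chains are $C^-\le C^+$. By the same argument, $Z_F$ is given on them by $F_1$. Evaluating at $\mathrm{id}_U$, we have
$$Z_F(Y)=\operatorname{Shv}(\mathsf{Null}(Y))\otimes_{\mathcal A_0(p)}V(U).$$
Write $[E]$ for the image of a nullbordism $E$, and set $\Omega_Y=[\emptyset]$.

The inclusion $\mathsf{Null}(\emptyset)\to\mathsf{Null}(Y)$ has the right adjoint $E\mapsto E\setminus\partial E$. Both functors are morphisms of sites. The functors, the unit, and the counit commute with disjoint union with objects of $\mathcal E_0(p)$. Hence the adjunction survives $\operatorname{Shv}$ and extension of scalars. It becomes an adjunction whose left adjoint is $-\otimes\Omega_Y:V(U)\to Z_F(Y)$, so
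$$\operatorname{Hom}(\Omega_Y,[E])\simeq F(E\setminus\partial E).$$
By Definition 4.1.2, $Z_F(B)\,\Omega_{Y_0}=[B\setminus Y_0]$. This gives the stated formula.

The counit of the adjunction is induced by the inclusion $E\setminus\partial E\subset E$. Thus, for composable bordisms $B$ and $B'$, the composition map of the corresponding Hom objects is $F$ applied to the inclusion of the disjoint union of their interiors into the interior of $B'\circ B$. This is the factorization product. $\square$

## 6. Examples of field theories

In this section, we use the smooth fibered geometric site, so that $\mathcal S$ is the category of cartesian spaces. Let $\mathcal O(U)=C^\infty(U,\mathbf C)$. Let $V(U)$ be the category of $\mathcal O[\hbar]$-modules in presheaves on $\mathcal S/U$ with values in the derived category of $\mathbf C$. The following definition is a version in families of the twisted enveloping construction of Costello–Gwilliam [CG].

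**Definition 6.0.1.** Let $\mathcal F$ be a presheaf of sets. Suppose that for each $(p,\sigma)$ we are given the following data, compatibly with pullback.

- A bounded graded complex vector bundle $L$ on $N_p$, whose sections form a differential graded Lie algebra under fiberwise differential operators.
- A fiberwise bidifferential operator from $L\times L$ to fiberwise densities, whose fiber integral is a cocycle defining a central extension by $\mathcal O(U)[-1]$.

These data pull back to every $E\in\mathcal E_0(p)$. Let $L_{\rm pr}(E)$ be the complex of sections over $E$ whose support is proper over the base. For $g:U'\to U$, set
$$F_L(E)(g)=\Bigl(\mathcal O(U')[\hbar]\otimes_{\mathbf C}\operatorname{Sym}_{\mathbf C}\bigl(L_{\rm pr}(g^*E)[1]\bigr),\ d_L+d_{\rm CE}+\hbar\,\Delta_{\rm BV}\Bigr).$$
Here $d_{\rm CE}$ is induced by the bracket and $\Delta_{\rm BV}$ by the cocycle. Open embeddings act by extension by zero.

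**Proposition 6.0.2.** The functor $F_L$ is a geometric factorization algebra with values in $V$.

*Proof.* Naturality is built into the definition. Filter $F_L$ by polynomial degree. The graded pieces are $\mathcal O[\hbar]\otimes_{\mathbf C}\operatorname{Sym}^r(L_{\rm pr}[1])$, so the values of $F_L$ are K-flat over $\mathcal O[\hbar]$. The bracket and cocycle vanish on sections with disjoint supports. Hence $F_L$ takes disjoint unions to derived tensor products.

For descent, we may pass to the graded pieces, replace symmetric powers by tensor powers, and filter $L$ by degree. It then suffices to treat a functor
$$E'\mapsto\bigotimes_{s=1}^r\Gamma_{\rm pr}(g^*E',L^{a_s}).$$

Let $f$ be a wall function on $E$. Cover $[0,1]$ by finitely many relatively open intervals of length less than $1/(r+1)$, and pull this cover back to $E$. By a partition of unity, the alternating Čech complex is a finite resolution of each tensor factor, natural in $E'$.

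Each summand of the resulting resolution of the tensor product has the form $E'\mapsto Q(E'\cap D)$. Here $D$ is a union of at most $r$ members of the cover, so $D\in\mathcal R_f$.

The functor $E'\mapsto E'\cap D$ from $\mathcal R_f$ to the poset of open subsets of $D$ is right adjoint to the inclusion, hence cofinal. The colimit of the summand over $\mathcal R_f$ is therefore $Q(D)$, which is its value on $E$. $\square$

**Example 6.0.3** (The free scalar field). Let $\mathcal F$ be the field stack of fiberwise Riemannian metrics and let $\mu\in\mathbf R$. Take the abelian Lie algebra
$$L=\bigl(C^\infty\xrightarrow{\ \Delta+\mu\ }C^\infty\bigr)$$
in degrees $0$ and $1$, where $\Delta$ is the nonnegative fiberwise Laplacian. Take the cocycle that pairs the two degrees by $\int ab\,\mathrm{dvol}$.

Over a point, $F_L$ is the complex of polynomial quantum observables of the free scalar field, formed with algebraic tensor powers. Theorem 5.2.1 and Proposition 6.0.2 give a smooth fully extended Riemannian field theory in every dimension. This proves Theorem 1.0.2.

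For a single closed manifold $M$, evaluating at a point and setting $\hbar=0$ in $Z_{F_L}(M)$ gives
$$\operatorname{Sym}(K\oplus K[1]),\qquad K=\ker(\Delta+\mu).$$
For $\mu<0$, round spheres of suitable radii therefore have inequivalent values. So even the isomorphism classes of the values on closed manifolds can depend on the metric.

**Example 6.0.4** (Kac–Moody algebras). Let $d=2$ and let $\mathcal F$ be the field stack of fiberwise complex structures. Let $\mathfrak g$ be a finite-dimensional complex Lie algebra with an invariant symmetric pairing. Take $L=\Omega^{0,*}\otimes\mathfrak g$ with the cocycle $\int\langle\alpha,\partial\beta\rangle$. Then $F_L$ is the Kac–Moody factorization algebra, and $Z_{F_L}$ extends it to a field theory on families of conformal surfaces, defined down to points.
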